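\documentclass[a4paper,10pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\io}{\int_\Omega}
\newcommand{\iio}{\int_0^\infty\!\!\int_\Omega}
\newcommand{\bom}{\overline{\Omega}}
\newcommand{\ddt}{\frac{d}{dt}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{Mild diffusion enhancement and singular sensitivity:\\ A short proof of boundedness in a planar chemotaxis-Navier--Stokes system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\textbf{Abstract.}
In a smoothly bounded planar domain we study the system
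\begin{align*}
n_t+u\cdot\nabla n&=\nabla\cdot\big(D(n)\nabla n-nS(x,n,c)\nabla c\big),\\
c_t+u\cdot\nabla c&=\Delta c-nc,\\
u_t+(u\cdot\nabla)u&=\Delta u+\nabla P+n\nabla\Phi,\qquad\nabla\cdot u=0,
\end{align*}
where the matrix $S$ satisfies $|S|\le S_0(c)c^{-\gamma}$ with $S_0$ non-decreasing. For $\gamma\le\frac56$, Black proved that global bounded weak solutions exist if $\liminf_{n\to\infty}D(n)$ is large, and that they are classical if $D(0)>0$. We give a short proof of this theorem, based on one entropy inequality for $\max\{n,k\}$, $c^{1-\gamma}$ and $u$. The proof covers all $\gamma<\frac89$ under the explicit condition
\[
\liminf_{n\to\infty}D(n)>9S_0(M)M^{1-\gamma},\qquad\|c_0\|_{L^\infty(\Omega)}\le M.
\]
It needs no restriction on the mass, and none on the rate at which $D$ vanishes at zero.
\end{abstract}

\section{Introduction}
Bacteria swimming in water move towards oxygen, consume it, and stir the fluid by their weight. Models of this interaction go back to \cite{Tuval}. Allowing for density-dependent motility and for rotational components of the chemotactic flux (\cite{XO}) leads to
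\begin{equation}\label{problem}
\left\{\begin{aligned}
&n_t+u\cdot\nabla n=\nabla\cdot\big(D(n)\nabla n-nS(x,n,c)\nabla c\big),&&x\in\Omega,\ t>0,\\
&c_t+u\cdot\nabla c=\Delta c-nc,&&x\in\Omega,\ t>0,\\
&u_t+(u\cdot\nabla)u=\Delta u+\nabla P+n\nabla\Phi,\quad\nabla\cdot u=0,&&x\in\Omega,\ t>0,\\
&\big(D(n)\nabla n-nS(x,n,c)\nabla c\big)\cdot\nu=\nabla c\cdot\nu=0,\quad u=0,&&x\in\partial\Omega,\ t>0,\\
&(n,c,u)(\cdot,0)=(n_0,c_0,u_0),&&x\in\Omega,
\end{aligned}\right.
\end{equation}
for the cell density $n$, the oxygen concentration $c$, the velocity $u$ and the pressure $P$. A survey of such consumption systems is given in \cite{LW}. In the fluid-free case with $D\equiv1$ and $S\equiv\mathrm{Id}$, the recent preprint \cite{SWY} obtains large-data classical solutions in every dimension. Less is known for matrix-valued sensitivities which are singular at $c=0$, the value towards which consumption drives the signal.

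\medskip\noindent\textbf{Singular sensitivities and enhanced diffusion.}
For linear diffusion and singularities of order $c^{-\gamma}$ in the plane, small-data classical solutions were found in \cite{Liu} for $\gamma<1$, and global weak solutions in \cite{Kim} for $\gamma<\frac{\sqrt5-1}{2}$. For $\gamma=\frac12$ and a three-dimensional Stokes fluid, Winkler \cite{Win22} showed that bounded weak solutions exist as soon as $\liminf_{n\to\infty}D(n)$ is large in terms of $\|c_0\|_{L^\infty(\Omega)}$ and $\liminf_{n\searrow0}D(n)/n>0$. Black \cite[Theorem~1.1]{Black} proved the corresponding result for the planar problem \eqref{problem} and all $\gamma\le\frac56$. For $\gamma>\frac12$ his threshold also depends on the mass of $n_0$. Our purpose is to give a simpler proof of Black's theorem.

\medskip\noindent\textbf{Main results.}
Let $\Omega\subset\R^2$ be a bounded domain with smooth boundary and let $\Phi\in W^{2,\infty}(\Omega)$. We write $\mathcal P$ for the Helmholtz projection and $A=A_r$ for the Dirichlet Stokes operator in $L^r_\sigma(\Omega)$. We assume that
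\begin{equation}\label{S}
S\in C^2\big(\bom\times[0,\infty)\times(0,\infty);\R^{2\times2}\big)\quad\text{and}\quad|S(x,n,c)|\le\frac{S_0(c)}{c^\gamma}
\end{equation}
with a non-decreasing $S_0:(0,\infty)\to(0,\infty)$, that
\begin{equation}\label{D}
D\in C^\theta_{loc}([0,\infty))\cap C^2((0,\infty))\ \text{ for some }\theta\in(0,1),\qquad D>0\ \text{ on }(0,\infty),
\end{equation}
and that
\begin{equation}\label{IR}
\begin{cases}
n_0\in W^{1,\infty}(\Omega),\quad n_0\ge0,\quad n_0\not\equiv0,\\
c_0\in W^{1,\infty}(\Omega),\quad c_0>0\text{ in }\bom,\\
u_0\in D(A_r^\varrho)\text{ for some }\varrho\in(\frac12,1)\text{ and all }r\in(1,\infty).
\end{cases}
\end{equation}

\begin{theorem}\label{theo}
Let $M>0$, let $S$ satisfy \eqref{S} with $\gamma\in[0,\frac89)$, and put $L:=9S_0(M)M^{1-\gamma}$. Suppose that \eqref{D} and \eqref{IR} hold, and that
\begin{equation}\label{large}
\liminf_{n\to\infty}D(n)>L\qquad\text{and}\qquad\|c_0\|_{L^\infty(\Omega)}\le M.
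\end{equation}
Then \eqref{problem} has a global weak solution in the sense of Definition~\ref{def} such that
\begin{equation}\label{bounded}
\esssup_{t>0}\Big(\|n(\cdot,t)\|_{L^\infty(\Omega)}+\|c(\cdot,t)\|_{W^{1,\infty}(\Omega)}+\|u(\cdot,t)\|_{W^{1,\infty}(\Omega)}\Big)<\infty.
\end{equation}
If $D(0)>0$, then $n$, $c$ and the components of $u$ lie in $C^0(\bom\times[0,\infty))\cap C^{2,1}(\bom\times(0,\infty))$, and together with some $P\in C^{1,0}(\bom\times(0,\infty))$ they solve \eqref{problem} classically.
\end{theorem}

This contains \cite[Theorem~1.1]{Black}, which assumes in addition that $\gamma\le\frac56$, that $\liminf_{n\searrow0}D(n)/n>0$, and that $\|n_0\|_{L^1(\Omega)}\le M$ if $\gamma>\frac12$. Taking $M=\|c_0\|_{L^\infty(\Omega)}$ gives the following consequence.

\begin{corollary}
Assume \eqref{S} with $\gamma\in[0,\frac89)$, and \eqref{D} with $D(n)\to\infty$ as $n\to\infty$. Then the conclusions of Theorem~\ref{theo} hold for all data satisfying \eqref{IR}. This applies to $D(n)=n^{m-1}$ for every $m>1$.
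\end{corollary}

\noindent\textbf{Matching the functional to the singularity.}
The proof in \cite{Black} first bounds the fluid energy through the Trudinger--Moser inequality. It then builds two functionals, one for $\gamma\le\frac12$ and one for $\gamma>\frac12$. Their ingredients are a second primitive of $D$, the integrals $\io n|\nabla c|^2/c$ and $\io|\nabla c|^4/c^3$, and a corrector for small densities. We use none of these.

Instead, we put $v=(c/M)^{1-\gamma}$, so that the drift $S\nabla c$ is bounded by a multiple of $|\nabla v|$. We also put $N=\max\{n,k\}$ with $k$ large, so that $D$ enters only where $D\ge L$. Testing the three equations by $\ln\frac Nk$, $-\Delta v$ and $u$ then controls a linear combination of
\[
\io\Big(N\ln\frac Nk-N+k\Big),\qquad\io|\nabla v|^2\qquad\text{and}\qquad\io|u|^2
\]
(Section~\ref{sec3}). The only critical coupling term is $\io|\nabla N||\nabla v|$. It is absorbed by the dissipations $\io|\nabla N|^2/N$ and $\io N|\nabla v|^2$ through a pointwise Young inequality, which is why the mass plays no role. One $L^p$ inequality, used twice, then gives boundedness (Section~\ref{sec4}). Sections~\ref{sec2} and~\ref{sec5} contain the routine construction of solutions and use only classical parabolic and Navier--Stokes theory.

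The tools have well-known precedents. Functionals coupling $\io n\ln n$ with $\io|\nabla\sqrt c|^2$ go back to \cite{DLM,Win12}, and an entropy estimate for rotational fluxes with small signal appears in \cite{LSWX}. Lemma~\ref{lem:BE} is a planar Neumann version of a computation of Bakry and \'Emery \cite{BE}, as presented in \cite{DEL}. Indeed, $\gamma<\frac89$ says precisely that $\frac1{1-\gamma}$ lies below their exponent $\frac{2d^2+1}{(d-1)^2}$ for $d=2$. The iteration in Section~\ref{sec4} is of Moser--Alikakos type (\cite{Ali}), and the compactness argument in Section~\ref{sec5} uses monotonicity in the manner of \cite{AL}.

\medskip
From now on the hypotheses of Theorem~\ref{theo} are in force. We may assume $\gamma\in[\frac12,\frac89)$. Indeed, if $\gamma<\frac12$ we replace $\gamma$ by $\frac12$ and $S_0(c)$ by $S_0(c)c^{\frac12-\gamma}$, which leaves $L$ unchanged.

\section{Linear theory and regularized problems}\label{sec2}
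We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and set
\[
Q_T:=\Omega\times(0,T),\qquad V_T:=C^0([0,T];L^2(\Omega))\cap L^2((0,T);W^{1,2}(\Omega)).
\]
For $j\in\{0,1,2\}$, the class $\mathcal H^j$ consists of the functions which, for each $\tau\in(0,T)$, lie in $C^{j+\theta,\frac{j+\theta}2}(\bom\times[\tau,T])$ for some $\theta\in(0,1)$. For $g\ge0$ on $(0,T)$, we denote by $[g]$ the supremum of the integrals of $g$ over subintervals of length at most one. For nonnegative $y\in C^0([0,T])$ which is locally absolutely continuous in $(0,T]$, we have
\begin{align}
y'\le gy\quad&\Longrightarrow\quad y\le e^{[g]}\max\{y(0),[y]\},\label{ode1}\\
y'+y\le g\quad&\Longrightarrow\quad y\le y(0)+2[g].\label{ode2}
\end{align}
For \eqref{ode1}, note that $y(t)\le e^{[g]}y(s)$ if $0\le t-s\le1$; take $s=0$ if $t\le1$, and average over $s$ otherwise. For \eqref{ode2}, split $\int_0^te^{s-t}g(s)\,ds$ into unit intervals.

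We shall use the following classical facts on linear equations.

\begin{lemma}\label{lem:lin}
Let $a:Q_T\to(0,\infty)$ and $B,f:Q_T\to\R^2$ be measurable, with $a,\frac1a,B,f$ bounded. Then
\begin{equation}\label{lin}
w_t=\nabla\cdot(a\nabla w-wB-f),\qquad(a\nabla w-wB-f)\cdot\nu|_{\partial\Omega}=0,\qquad w(\cdot,0)=n_0
\end{equation}
has exactly one weak solution $w\in V_T$. It has these properties.
\begin{itemize}
\item[(i)] $w$ is H\"older continuous in $\overline{Q_T}$. The exponent, the H\"older norm and the norm in $V_T$ are controlled by $\Omega$, $T$, $n_0$ and the bounds on $a,\frac1a,B,f$.
\item[(ii)] If $f=0$, then $w>0$ in $\bom\times(0,T]$.
\item[(iii)] If $f=0$ and $a,B\in\mathcal H^j$ with $j\in\{0,1\}$, then $w\in\mathcal H^{j+1}$.
\end{itemize}
\end{lemma}

For solvability and (i) see \cite[Chapter~III]{LSU}. In (ii), $w$ is nonnegative and has constant positive mass, so the claim follows from the Harnack inequality \cite{AS}. In both cases, lateral boundary points become interior points after flattening and even reflection. Part (iii) is \cite{Lie} for $j=0$ and \cite[Theorem~IV.5.3]{LSU} for $j=1$, applied after a cut-off in time.

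Next we solve the signal and fluid equations for a given density.

\begin{lemma}\label{lem:cu}
Let $0\le n\in L^\infty(Q_T)$. The second and third equations of \eqref{problem}, with their initial and boundary conditions, have exactly one weak solution $(c,u)=(c[n],u[n])$ with components in $V_T$. It is continuous in $\overline{Q_T}$, with $c\in C^0([0,T];W^{1,2}(\Omega))$ and
\begin{equation}\label{cbounds}
e^{-T\|n\|_{L^\infty(Q_T)}}\min_{\bom}c_0\le c\le M.
\end{equation}
Moreover:
\begin{itemize}
\item[(i)] If $\|n\|_4\le\Lambda$ a.e.\ on $(0,T)$, then $\|c\|_{W^{1,\infty}(\Omega)}+\|u\|_{W^{1,\infty}(\Omega)}\le C(\Lambda)$ on $(0,T)$, with $C(\Lambda)$ independent of $T$ and $n$.
\item[(ii)] If $n_j\ge0$ are uniformly bounded and $n_j\to n$ in $L^2(Q_T)$, then $(c[n_j],u[n_j])\to(c,u)$ in $V_T$.
\item[(iii)] If $n$ is H\"older continuous in $\overline{Q_T}$, then $c,u\in\mathcal H^2$, and the pressure of mean zero lies in $C^{1,0}(\bom\times(0,T])$.
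\end{itemize}
\end{lemma}

\begin{proof}
The planar Navier--Stokes problem has a unique weak solution. It is strong, with $u_t,Au\in L^2(Q_T)$ (\cite[Chapter~III, \S3]{Temam}). The usual tests by $u$ and $Au$ show that $y=1+\|\nabla u\|_2^2$ satisfies $[y]\le C(\Lambda)$ and $y'\le C(\Lambda)y^2$. Hence $\|\nabla u\|_2\le C(\Lambda)$ by \eqref{ode1}.

Fix $\beta\in(\frac12,\min\{\varrho,\frac34\})$ and $r>4$ with $2\beta-\frac2r>1$. Then $u_0\in E:=D(A_r^\beta)\hookrightarrow C^{1+\theta}(\bom)$ for some $\theta>0$. With $\omega:=\beta+\frac14-\frac1r<1$ and some $\mu>0$, the Stokes and Neumann heat semigroups satisfy
\begin{align*}
\|e^{-tA}u_0\|_E&\le C,&\|e^{-tA}\mathcal Pg\|_E&\le Ct^{-\omega}e^{-\mu t}\|g\|_4,\\
\|e^{t(\Delta-1)}c_0\|_{W^{1,\infty}(\Omega)}&\le C,&\|e^{t(\Delta-1)}g\|_{W^{1,\infty}(\Omega)}&\le Ct^{-\frac34}e^{-\mu t}\|g\|_4
\end{align*}
(see \cite{Giga85,Giga86} and \cite[Section~2]{CL}). By the contraction principle and uniqueness, $u$ is a continuous $E$-valued solution of Duhamel's formula for as long as $\|u\|_E$ stays bounded. Since
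\[
\|(u\cdot\nabla)u\|_4\le\|u\|_8\|\nabla u\|_8\le C\|\nabla u\|_2^{5/4}\|u\|_E^{3/4},
\]
the quantity $Z=\sup_{s\le t}\|u(\cdot,s)\|_E$ satisfies $Z\le C(\Lambda)(1+Z^{3/4})$. Thus $\|u\|_E\le C(\Lambda)$ on $[0,T]$.

The equation for $c$ is now linear with bounded coefficients. Its unique solution has $c_t,\Delta c\in L^2(Q_T)$, hence $c\in C^0([0,T];W^{1,2}(\Omega))$. It obeys \eqref{cbounds} by comparison, and $\tilde Z=\sup_{t\le T}\|c(\cdot,t)\|_{W^{1,\infty}(\Omega)}$ is finite by the contraction principle. Testing by $-\Delta c$ gives
\[
\ddt\|\nabla c\|_2^2+\|\Delta c\|_2^2\le\|nc+u\cdot\nabla c\|_2^2\le C(\Lambda)\big(1+\|\nabla c\|_2^2\big).
\]
As $\|\nabla c\|_2^2\le\|c\|_2\|\Delta c\|_2\le C\|\Delta c\|_2$, it follows that $\|\nabla c\|_2\le C(\Lambda)$. Therefore $\|c-nc-u\cdot\nabla c\|_4\le C(\Lambda)(1+\tilde Z^{1/2})$, and Duhamel's formula yields $\tilde Z\le C(\Lambda)(1+\tilde Z^{1/2})$. This proves (i).

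Interpolating these spatial bounds with $c_t,u_t\in L^2(Q_T)$ shows that $c$, $u$ and $\nabla u$ are H\"older continuous in $\overline{Q_T}$. In (iii), the force $n\nabla\Phi-(u\cdot\nabla)u$ and the coefficients of the equation for $c$ are therefore H\"older continuous. The claim then follows from the Schauder theorems for the Stokes system \cite{Sol} and for the Neumann problem \cite[Theorem~IV.5.3]{LSU}, after a cut-off in time.

For (ii), test the equations for $\bar c=c[n_j]-c$ and $\bar u=u[n_j]-u$ by $\bar c$ and $\bar u$. By (i),
\[
\ddt\big(\|\bar c\|_2^2+\|\bar u\|_2^2\big)+\|\nabla\bar c\|_2^2+\|\nabla\bar u\|_2^2\le C\big(\|\bar c\|_2^2+\|\bar u\|_2^2+\|n_j-n\|_2^2\big),
\]
and Gronwall's lemma applies.
\end{proof}

The next lemma will be used both for the approximations and for their limit.

\begin{lemma}\label{lem:reg}
Let $D(0)>0$, let $0\le n\in V_T\cap L^\infty(Q_T)$ and put $(c,u)=(c[n],u[n])$. Suppose that $n$ is a weak solution of \eqref{lin} with $a=D(n)$, $B=S(x,n,c)\nabla c+u$ and $f=0$. Then $n,c,u\in C^0(\overline{Q_T})\cap\mathcal H^2$, and \eqref{problem} holds classically up to time $T$ with some $P\in C^{1,0}(\bom\times(0,T])$.
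\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cu}, the functions $a,\frac1a,B$ are bounded. So $n$ is H\"older continuous, and positive for $t>0$, by Lemma~\ref{lem:lin}. Lemma~\ref{lem:cu}(iii) provides $P$ and gives $c,u\in\mathcal H^2$. Hence $a,B\in\mathcal H^0$, and thus $n\in\mathcal H^1$. Since $D$ and $S$ are $C^2$ where $n,c>0$, this gives $a,B\in\mathcal H^1$, and thus $n\in\mathcal H^2$.
\end{proof}

Fix $\chi\in C^\infty([0,\infty);[0,1])$ with $\chi=1$ on $[0,\frac12]$ and $\chi=0$ on $[1,\infty)$. For $\eps\in(0,1)$ put
\[
D_\eps:=D+\eps,\qquad S_\eps(x,n,c):=\chi(\eps n)S(x,n,c).
\]
These functions again satisfy \eqref{S} and \eqref{D}, with the same $S_0$ and $\gamma$.

\begin{lemma}\label{lem:approx}
For each $\eps\in(0,1)$, problem \eqref{problem} with $(D_\eps,S_\eps)$ in place of $(D,S)$ has a classical solution $(n_\eps,c_\eps,u_\eps)$ up to time $T=\frac1\eps$. It has the regularity stated in Lemma~\ref{lem:reg}, and it satisfies $n_\eps\ge0$, $\io n_\eps=\io n_0$ and $(c_\eps,u_\eps)=(c[n_\eps],u[n_\eps])$.
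\end{lemma}

\begin{proof}
We use a Schauder fixed point argument of the usual kind (compare \cite[Section~2.1]{AH}). Let $R:=\|n_0\|_\infty+\frac1\eps$. Given $w\in C^0(\overline{Q_T})$, put $\hat w:=\min\{w_+,R\}$ and $(c,u):=(c[\hat w],u[\hat w])$. Let $\Theta w$ solve \eqref{lin} with
\[
a=D_\eps(\hat w),\qquad B=u,\qquad f=\hat w\,S_\eps(x,\hat w,c)\nabla c.
\]
By Lemma~\ref{lem:cu}, the functions $a,\frac1a,B,f$ are bounded independently of $w$. So the range of $\Theta$ is bounded in $V_T$ and relatively compact in $C^0(\overline{Q_T})$. If $w_j\to w$ uniformly, the coefficients converge in measure by Lemma~\ref{lem:cu}(ii). Every limit point of $(\Theta w_j)$ then solves the problem defining $\Theta w$. Hence $\Theta$ is continuous and has a fixed point $n$.

For this fixed point, $f$ vanishes where $n<0$ or $n>R$. Since $u$ is solenoidal and vanishes on $\partial\Omega$, testing by $\min\{n,0\}$ and by $(n-R)_+$ gives $0\le n\le R$. So $\hat n=n$, and Lemma~\ref{lem:reg} applies with $(D_\eps,S_\eps)$. Integrating the first equation shows that mass is conserved.
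\end{proof}

\section{A single energy-like functional}\label{sec3}
In this section and the next, $(n,c,u)$ is the solution from Lemma~\ref{lem:approx} on $(0,\frac1\eps)$, with the index $\eps$ omitted. By \eqref{large} we can fix $k\ge\max\{1,\|n_0\|_\infty\}$ such that $D\ge L$ on $[k,\infty)$. Constants $C$ may depend on $k$ and on the data of Theorem~\ref{theo}, but not on $\eps$ or $t$. We set
\[
\alpha:=1-\gamma,\qquad\kappa:=\frac\gamma\alpha,\qquad K:=\frac{S_0(M)M^\alpha}{\alpha}.
\]
Since $\gamma<\frac89$, we have $\kappa<8$ and $K<L$. The function $v:=(c/M)^\alpha$ satisfies
\begin{equation}\label{v}
v_t+u\cdot\nabla v=\Delta v+\kappa X-\alpha nv,\qquad\text{where }X:=\frac{|\nabla v|^2}v,
\end{equation}
and $\partial_\nu v=0$ on $\partial\Omega$. By \eqref{cbounds} and \eqref{S},
\begin{equation}\label{drift}
0<v\le1,\qquad|\nabla v|^2\le X,\qquad|S_\eps(x,n,c)\nabla c|\le K|\nabla v|.
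\end{equation}
We first show that the term $\kappa X$ in \eqref{v} does not destroy the dissipation of $\io|\nabla v|^2$.

\begin{lemma}\label{lem:BE}
There are $\delta,C>0$, depending only on $\kappa$ and $\Omega$, with the following property. If $v\in C^2(\bom)$ satisfies $0<v\le1$ in $\bom$ and $\partial_\nu v=0$ on $\partial\Omega$, and $X=|\nabla v|^2/v$, then
\[
\io|\Delta v|^2+\kappa\io X\Delta v\ge2\delta\io|\Delta v|^2+2\delta\io X^2-C.
\]
\end{lemma}

\begin{proof}
Since $\kappa<8$, we can pick $\eta\in(0,1)$ with $\kappa(1+\eta)<8(1-\eta)$. The symmetric trace-free matrix $H:=2\nabla^2v-\Delta v\,\mathrm{Id}$ has eigenvalues $\pm h$, where $h\ge0$ and $h^2=2|\nabla^2v|^2-|\Delta v|^2$. We have
\[
\nabla\cdot(X\nabla v)=2X\Delta v+\frac{\nabla v\cdot H\nabla v}v-X^2,
\]
and the left side has integral zero. Hence
\begin{equation}\label{BE1}
2\io X\Delta v\ge\io X^2-\io hX\ge\eta\io X^2-\frac1{4(1-\eta)}\io h^2.
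\end{equation}
The Neumann condition implies $\io|\nabla^2v|^2\le\io|\Delta v|^2+C\int_{\partial\Omega}|\nabla v|^2$ (\cite[Theorem~3.1.1.1]{Gri}) and $\|v\|_{W^{2,2}(\Omega)}\le C(\|\Delta v\|_2+\|v\|_2)$. The map $v\mapsto\nabla v|_{\partial\Omega}$ is compact from $W^{2,2}(\Omega)$ to $L^2(\partial\Omega)$. So Ehrling's lemma and $0<v\le1$ give
\[
\io h^2\le\io|\Delta v|^2+C\int_{\partial\Omega}|\nabla v|^2\le(1+\eta)\io|\Delta v|^2+C.
\]
Inserting this into \eqref{BE1}, we obtain
\[
\io|\Delta v|^2+\kappa\io X\Delta v\ge\Big(1-\frac{\kappa(1+\eta)}{8(1-\eta)}\Big)\io|\Delta v|^2+\frac{\kappa\eta}2\io X^2-C.\qedhere
\]
\end{proof}

We now put
\[
N:=\max\{n,k\}\qquad\text{and}\qquad I:=\io\frac{|\nabla N|^2}N.
\]
Since $\io N\le\io n_0+k|\Omega|$, we have $\|\sqrt N\|_{W^{1,2}(\Omega)}^2\le C(1+I)$. The planar inequalities $\|z\|_4^4\le C\|z\|_{W^{1,2}(\Omega)}^2\|z\|_2^2$ and $\|z\|_8\le C\|z\|_{W^{1,2}(\Omega)}$, applied to $z=\sqrt N$, therefore give
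\begin{equation}\label{GN}
\|N\|_2^2+\|N\|_4\le C(1+I).
\end{equation}
The following estimate is the core of the proof.

\begin{lemma}\label{lem:energy}
There is $C>0$ such that $[I]+\big[\io X^2\big]\le C$ for all $\eps\in(0,1)$.
\end{lemma}

\begin{proof}
\emph{The density.} Test the first equation by $\ln\frac Nk=(\ln\frac nk)_+$. The transport term vanishes. The gradient of the test function vanishes a.e.\ outside $\{n>k\}$, and on this set $n=N$ and $D_\eps(n)\ge L$. By \eqref{drift},
\begin{equation}\label{e1}
\ddt\io\Big(N\ln\frac Nk-N+k\Big)+LI\le K\io|\nabla N||\nabla v|.
\end{equation}

\emph{The signal.} Test \eqref{v} by $-\Delta v$. By Lemma~\ref{lem:BE},
\[
\frac12\ddt\io|\nabla v|^2+2\delta\io|\Delta v|^2+2\delta\io X^2\le\alpha\io nv\Delta v+\io(u\cdot\nabla v)\Delta v+C.
\]
Since $0\le N-n\le k$ and $0<v\le1$, an integration by parts gives
\[
\io nv\Delta v\le\io Nv\Delta v+k\io|\Delta v|\le-\io N|\nabla v|^2+\io|\nabla N||\nabla v|+\delta\io|\Delta v|^2+C.
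\]
Since $\io u\cdot\nabla|\nabla v|^2=0$, we also have
\[
\io(u\cdot\nabla v)\Delta v=-\io\nabla v\cdot(\nabla u\,\nabla v)\le\io X|\nabla u|\le\delta\io X^2+\frac1{4\delta}\io|\nabla u|^2.
\]
Altogether,
\begin{equation}\label{e2}
\frac12\ddt\io|\nabla v|^2+\delta\io X^2+\alpha\io N|\nabla v|^2\le\alpha\io|\nabla N||\nabla v|+\frac1{4\delta}\io|\nabla u|^2+C.
\end{equation}

\emph{The fluid.} Test the third equation by $u$ and use $\io n|u|\le\|n\|_{4/3}\|u\|_4\le C\|n\|_{4/3}\|\nabla u\|_2$. By Young's inequality, conservation of mass and \eqref{GN},
\begin{equation}\label{e3}
\ddt\io|u|^2+\io|\nabla u|^2\le C\|n\|_{4/3}^2\le C\|n\|_1\|n\|_2\le C(1+I)^{1/2}.
\end{equation}

\emph{The sum.} Let $b:=1+\frac K{4\alpha\delta}$ and
\[
\mathcal F:=\io\Big(N\ln\frac Nk-N+k\Big)+\frac K{2\alpha}\io|\nabla v|^2+b\io|u|^2.
\]
Add \eqref{e1}, $\frac K\alpha$ times \eqref{e2} and $b$ times \eqref{e3}. Because
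\[
2K\io|\nabla N||\nabla v|\le KI+K\io N|\nabla v|^2,
\]
we arrive at
\[
\mathcal F'+(L-K)I+\frac{K\delta}\alpha\io X^2+\io|\nabla u|^2\le C(1+I)^{1/2}\le\frac{L-K}2I+C.
\]
Put $\mathcal G:=I+\io X^2+\io|\nabla u|^2$. The first integrand in $\mathcal F$ lies between $0$ and $N^2$. So \eqref{GN}, \eqref{drift} and Poincar\'e's inequality give $0\le\mathcal F\le C(1+\mathcal G)$. Hence $\mathcal F'+\mu\mathcal F+\mu\mathcal G\le C$ for some $\mu>0$ independent of $\eps$. By Lemma~\ref{lem:cu}, $\mathcal F$ is continuous at $t=0$, and $\mathcal F(0)$ does not depend on $\eps$. Thus $\mathcal F\le C$, and an integration gives $[\mathcal G]\le C$.
\end{proof}

\section{From the energy estimate to boundedness}\label{sec4}
For $p\ge1$ we set
\[
\rho:=(n-k)_+\qquad\text{and}\qquad y_p:=\io(\rho^p+k^p).
\]
By the choice of $k$, we have $y_p(0)=k^p|\Omega|$. We shall use the next inequality first with $\sigma=1$ and then with $\sigma=\gamma$.

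\begin{lemma}\label{lem:Lp}
Let $\sigma\in[\frac12,1]$ and $q:=2+\frac2\sigma$. There is $C>0$ such that for all $p\ge4$ and $\eps\in(0,1)$,
\[
y_p'+y_p\le Cp^q\Big(1+\io|\nabla v|^q\Big)\,y_{\sigma p}^{1/\sigma}.
\]
\end{lemma}

\begin{proof}
Test the first equation by $p\rho^{p-1}$. By \eqref{drift} and Young's inequality,
\[
y_p'+\frac L2p(p-1)\io\rho^{p-2}|\nabla\rho|^2\le\frac{K^2p^2}{2L}\io\rho^{p-2}n^2|\nabla v|^2.
\]
The function $z:=(\rho^p+k^p)^{1/2}$ satisfies $|\nabla z|^2\le\frac{p^2}4\rho^{p-2}|\nabla\rho|^2$ and $\rho^{p-2}n^2\le4\max\{\rho,k\}^p\le4z^2$. Add $(L+1)y_p=(L+1)\io z^2$ to both sides. With $g:=1+|\nabla v|$ this gives
\[
y_p'+y_p+L\|z\|_{W^{1,2}(\Omega)}^2\le Cp^2\io g^2z^2.
\]
Since $\frac2q+\frac2{\sigma q}=1$, the H\"older, Gagliardo--Nirenberg and Young inequalities bound the right side by
\[
Cp^2\|g\|_q^2\|z\|_{\sigma q}^2\le Cp^2\|g\|_q^2\|z\|_{W^{1,2}(\Omega)}^{2-\frac4q}\|z\|_{2\sigma}^{\frac4q}\le L\|z\|_{W^{1,2}(\Omega)}^2+Cp^q\|g\|_q^q\|z\|_{2\sigma}^2.
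\]
Finally, $z^{2\sigma}\le\rho^{\sigma p}+k^{\sigma p}$, so that $\|z\|_{2\sigma}^2\le y_{\sigma p}^{1/\sigma}$.
\end{proof}

\begin{lemma}\label{lem:bound}
There is $C_*>0$ such that for all $\eps\in(0,1)$,
\[
\|n\|_\infty+\|c\|_{W^{1,\infty}(\Omega)}+\|u\|_{W^{1,\infty}(\Omega)}\le C_*\qquad\text{on }(0,\tfrac1\eps).
\]
\end{lemma}

\begin{proof}
\emph{Step 1.} Take $\sigma=1$ and $p=4$ in Lemma~\ref{lem:Lp}, so that $q=4$. By \eqref{drift} and \eqref{GN}, the function $Y:=y_4^{1/4}$ satisfies
\[
Y'\le C\Big(1+\io X^2\Big)Y\qquad\text{and}\qquad Y\le\|N\|_4\le C(1+I).
\]
Lemma~\ref{lem:energy} and \eqref{ode1} give $Y\le C$, hence $\|n\|_4\le C$. The bounds for $c$ and $u$ now follow from Lemma~\ref{lem:cu}(i).

\emph{Step 2.} Take $\sigma=\gamma$, so that $q=2+\frac2\gamma=4+\frac2\kappa$. Since $v^{\kappa+1}=c/M$, the field $v^\kappa\nabla v=\frac\alpha M\nabla c$ is bounded by Step~1. Therefore
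\[
|\nabla v|^q=X^2\,|v^\kappa\nabla v|^{2/\kappa}\le CX^2,
\]
and $\big[\io|\nabla v|^q\big]\le C$ by Lemma~\ref{lem:energy}. Let $p_j:=4\gamma^{-j}$ and $m_j:=\sup_ty_{p_j}(t)<\infty$. For $j\ge1$, Lemma~\ref{lem:Lp} and \eqref{ode2} yield
\[
m_j\le k^{p_j}|\Omega|+Cp_j^q\,m_{j-1}^{1/\gamma}\le C_1p_j^q\,m_{j-1}^{1/\gamma},
\]
where we used $m_{j-1}\ge k^{p_{j-1}}|\Omega|$, and where $C_1\ge1$ is independent of $j$ and $\eps$. Taking $p_j$-th roots and iterating, we find
\[
m_j^{1/p_j}\le m_0^{1/4}\prod_{i=1}^\infty\big(C_1p_i^q\big)^{1/p_i}.
\]
The product converges because $p_i$ grows geometrically, and $m_0\le C$ by Step~1. Letting $j\to\infty$ gives $\|\rho\|_\infty\le C$.
\end{proof}

\section{Passing to the limit. Proof of Theorem~\ref{theo}}\label{sec5}
We restore the index $\eps$ and write $D_1(s):=\int_0^sD(\xi)\,d\xi$. In view of Lemma~\ref{lem:cu}(ii), only the densities need a compactness argument.

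\begin{lemma}\label{lem:limit}
There are a sequence $\eps_j\searrow0$ and a function $n$ on $\Omega\times(0,\infty)$ with $0\le n\le C_*$ such that, for every $T>0$ and as $\eps=\eps_j\searrow0$,
\[
n_\eps\to n\ \text{ in }L^2(Q_T)\qquad\text{and}\qquad D_\eps(n_\eps)\nabla n_\eps\rightharpoonup\nabla D_1(n)\ \text{ in }L^2(Q_T).
\]
\end{lemma}

\begin{proof}
Fix $T$ and let $\eps<\frac1T$. The first equation reads $n_{\eps t}=\nabla\cdot(\nabla w_\eps-f_\eps)$, with zero boundary flux, where
\[
w_\eps:=D_1(n_\eps)+\eps n_\eps,\qquad f_\eps:=n_\eps\big(S_\eps(x,n_\eps,c_\eps)\nabla c_\eps+u_\eps\big).
\]
Both families are bounded in $L^\infty(Q_T)$ by Lemma~\ref{lem:bound} and \eqref{cbounds}. Testing by $w_\eps$ gives
\[
\ddt\io\int_0^{n_\eps}\big(D_1(s)+\eps s\big)\,ds+\frac12\io|\nabla w_\eps|^2\le\frac12\io|f_\eps|^2.
\]
So $w_\eps$ is bounded in $L^2((0,T);W^{1,2}(\Omega))$, and $n_{\eps t}$ is bounded in $L^2((0,T);W^{1,2}(\Omega)^*)$. The embedding $L^2(\Omega)\hookrightarrow W^{1,2}(\Omega)^*$ is compact. By the Arzel\`a--Ascoli theorem and a diagonal argument, some sequence $n_{\eps_j}$ therefore converges in $C^0([0,T];W^{1,2}(\Omega)^*)$ for every $T$. Pairing $n_{\eps_i}-n_{\eps_j}$ with $w_{\eps_i}-w_{\eps_j}$, and using that $\eps n_\eps\to0$ uniformly, we obtain
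\[
\int_0^T\!\!\io(n_{\eps_i}-n_{\eps_j})\big(D_1(n_{\eps_i})-D_1(n_{\eps_j})\big)\to0\qquad\text{as }i,j\to\infty.
\]
The function $D_1$ is continuous and strictly increasing on $[0,C_*]$. So the integrand is nonnegative, and for each $\eta>0$ it has a positive lower bound, independent of $i$ and $j$, on $\{|n_{\eps_i}-n_{\eps_j}|\ge\eta\}$. Hence $(n_{\eps_j})$ is Cauchy in measure. Being bounded, it converges in $L^2(Q_T)$ to some $n$. Then $w_{\eps_j}\to D_1(n)$ in $L^2(Q_T)$, and the gradients converge weakly.
\end{proof}

We use the same notion of solution as \cite{Black}.

\begin{definition}\label{def}
Let
\begin{gather*}
n\in L^1_{loc}(\bom\times[0,\infty)),\qquad u\in L^1_{loc}([0,\infty);W_0^{1,1}(\Omega;\R^2)),\\
c\in L^\infty_{loc}(\bom\times[0,\infty))\cap L^1_{loc}([0,\infty);W^{1,1}(\Omega))
\end{gather*}
satisfy $n\ge0$, $c>0$ and $\nabla\cdot u=0$ a.e. Suppose that $D_1(n)$, $n|S(x,n,c)||\nabla c|$, $n|u|$ and $|u|^2$ lie in $L^1_{loc}(\bom\times[0,\infty))$. We call $(n,c,u)$ a global weak solution of \eqref{problem} if
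\begin{align}
-\iio n\varphi_t-\io n_0\varphi(\cdot,0)&=\iio D_1(n)\Delta\varphi+\iio n\big(S(x,n,c)\nabla c+u\big)\cdot\nabla\varphi,\label{w1}\\
-\iio c\varphi_t-\io c_0\varphi(\cdot,0)&=\iio(cu-\nabla c)\cdot\nabla\varphi-\iio nc\varphi,\label{w2}\\
-\iio u\cdot\psi_t-\io u_0\cdot\psi(\cdot,0)&=\iio(u\otimes u-\nabla u):\nabla\psi+\iio n\nabla\Phi\cdot\psi\label{w3}
\end{align}
for all $\varphi\in C_0^\infty(\bom\times[0,\infty))$, with $\partial_\nu\varphi=0$ on $\partial\Omega$ in the case of \eqref{w1}, and for all solenoidal $\psi\in C_0^\infty(\Omega\times[0,\infty);\R^2)$.
\end{definition}

\begin{proof}[\textbf{Proof of Theorem~\ref{theo}}]
Take $n$ from Lemma~\ref{lem:limit} and put $(c,u):=(c[n],u[n])$. By the uniqueness in Lemma~\ref{lem:cu}, this pair is well defined for all $t>0$. It satisfies \eqref{w2} and \eqref{w3} by construction. Moreover, $c>0$ by \eqref{cbounds}, and \eqref{bounded} holds by Lemma~\ref{lem:cu}(i).

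By Lemma~\ref{lem:cu}(ii), $(c_{\eps_j},u_{\eps_j})\to(c,u)$ in $V_T$ for every $T$. The fluxes $f_{\eps_j}$ are bounded on $Q_T$, and they thus converge in measure to $n(S(x,n,c)\nabla c+u)$. Passing to the limit in the first equation gives
\begin{equation}\label{wn}
-\iio n\varphi_t-\io n_0\varphi(\cdot,0)=\iio\Big(n\big(S(x,n,c)\nabla c+u\big)-\nabla D_1(n)\Big)\cdot\nabla\varphi
\end{equation}
for all $\varphi\in C_0^\infty(\bom\times[0,\infty))$. If $\partial_\nu\varphi=0$, an integration by parts turns this into \eqref{w1}. So $(n,c,u)$ is a global weak solution.

Now let $D(0)>0$. Then $D_1$ has a $C^1$ inverse on $[0,D_1(C_*)]$. Hence $n\in L^2((0,T);W^{1,2}(\Omega))$ and $\nabla D_1(n)=D(n)\nabla n$. By \eqref{wn} we also have $n_t\in L^2((0,T);W^{1,2}(\Omega)^*)$, so $n\in V_T$. Lemma~\ref{lem:reg} applies for every $T>0$ and shows that the solution is classical, with the stated regularity.
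\end{proof}

\end{document}
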